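\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks,citecolor=red,linkcolor=blue,urlcolor=red]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\title{Fully Compressed Tuples by Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{47A20, 47A13, 46L07, 47L25}
\keywords{Matrix range; fully compressed tuple; Shilov ideal; completely positive map}

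\begin{abstract}
We give a short proof of the theorem of Passer and Shalit which characterizes fully
compressed tuples of compact operators, both through multiplicity and the Shilov ideal
and through minimality and nonsingularity. The proof rests on one elementary fact: if
$\phi$ is a unital completely positive map on $\cB(H)$, then the norm closure of the
range of $\phi-\id$ is a bimodule over the fixed points of $\phi$. We need neither the
C*-envelope, nor the existence of boundary representations, nor matrix extreme points.
We also correct the statement in one degenerate case, that of an infinite-dimensional
tuple with a zero summand.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Background and statement of main results}

Fix a nonzero Hilbert space $H$ and a tuple $A=(A_1,\ldots,A_d)\in\cB(H)^d$. The
identity, the $A_j$, and their adjoints span an operator system $S_A$. The images of $A$
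under unital completely positive (UCP) maps into matrix algebras make up the
\emph{matrix range}
\[
\cW(A)=\bigsqcup_{n=1}^\infty
\left\{(\phi(A_1),\ldots,\phi(A_d)) : \phi\colon S_A\to M_n \text{ is UCP}\right\}.
\]
Arveson showed that the matrix range determines an irreducible compact operator up to
unitary equivalence \cite{Arv72}. A reducible tuple may have parts which contribute
nothing to its matrix range, and two ways of ruling these out have been studied. For a
closed subspace $G\subseteq H$ we write $x_G=P_Gx|_G$, and we apply this notation, as
well as all linear maps, entrywise to tuples and matrices.

\begin{definition}\cite[Definition 6.1]{DDSS}, \cite[Definition 3.20]{Passer}
The tuple $A$ is \emph{fully compressed} if $G=H$ is the only nonzero closed subspace
with $\cW(A_G)=\cW(A)$. It is \emph{minimal} if $G=H$ is the only such subspace which
reduces $A$.
\end{definition}

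Minimal compact tuples are not determined by their matrix ranges
\cite[Example 3.14]{Passer}. Davidson, Dor-On, Shalit, and Solel proved that they are
under a further hypothesis, nonsingularity \cite[Theorem 6.9]{DDSS}, whose definition
requires some terminology.

Let $S\subseteq\cB(H)$ be an operator system. An irreducible representation $\pi$ of
$C^*(S)$ is a \emph{boundary representation} if no other UCP map on $C^*(S)$ agrees with
$\pi$ on $S$. A closed two-sided ideal $J$ of $C^*(S)$ is a \emph{boundary ideal} if the
quotient by $J$ is completely isometric on $S$, that is, if
\begin{equation}\label{eq:boundary}
\|s\|\le\|s+z\| \qquad\text{for all } n\geq 1,\ s\in M_n(S),\ z\in M_n(J).
\end{equation}
The largest boundary ideal is the \emph{Shilov ideal}. To say that it is trivial is just
to say that there is no nonzero boundary ideal.

A compact tuple $A\in\cK(H)^d$ is a direct sum of irreducible tuples, among which the
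one-dimensional zero tuple may occur. It is \emph{multiplicity-free} if these summands are
pairwise unitarily inequivalent. We denote by $\partial_A$ the set of those boundary
representations for $S_A$ which are subrepresentations of the identity representation of
$C^*(S_A)$. When $\dim H=\infty$, the algebra $C^*(S_A)$ also has the character
$\pi_0(\lambda I+k)=\lambda$, where $k$ is compact.

\begin{definition}\cite[Definition 6.3]{DDSS}
A tuple $A\in\cK(H)^d$ is \emph{nonsingular} if $H$ is finite-dimensional, or if $H$ is
infinite-dimensional and
\begin{equation}\label{eq:nonsingular}
\|\pi_0(s)\|\le\sup_{\pi\in\partial_A}\|\pi(s)\|
\qquad\text{for all } n\geq 1,\ s\in M_n(S_A).
\end{equation}
\end{definition}

Our purpose is to give an elementary proof of the main result of Passer and Shalit
\cite[Theorem 4.4]{PS}, which appears below as Theorem \ref{thm:main}.

\begin{theorem}\label{thm:intro}
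For $A\in\cK(H)^d$, the following conditions are equivalent.
\begin{enumerate}
\item $A$ is fully compressed.
\item $A$ is multiplicity-free, the Shilov ideal of $S_A$ in $C^*(S_A)$ is trivial, and
if $\dim H=\infty$, then $0$ is not a summand of $A$.
\item $A$ is minimal and nonsingular.
\end{enumerate}
\end{theorem}

The last clause of (2) does not appear in \cite{PS}. With multiplicity-free defined as
above, which is the definition given there, the implication $(2)\Rightarrow(1)$ is false
without it (Example \ref{ex:zero}). Nothing is lost by adding the clause, since every
tuple that it excludes fails both (1) and (3) (Lemma \ref{lem:blocks}). Thus we prove the
equivalence as printed in \cite{PS} for every tuple for which it is true. We also recover
the uniqueness theorem \cite[Corollary 4.3]{PS}, as Corollary \ref{cor:unique}.

\begin{corollary}
Two fully compressed compact $d$-tuples with the same matrix range are unitarily
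equivalent.
\end{corollary}

The proof in \cite{PS} goes through a description of singular tuples by the matrix
extreme points of $\cW(A)$. It uses the matricial Krein--Milman theorem, a dilation
theorem for matrix extreme points, the C*-envelope, several results from
\cite[Section 6]{DDSS}, and the existence of sufficiently many boundary representations
\cite{Arv08,DK}. Davidson and Passer \cite{DP} later characterized all fully compressed
separable operator systems. Their proof also relies on \cite{Arv08,DK} and the
C*-envelope, and in addition on Arveson's theorem on strongly peaking representations
\cite[Theorem 7.2]{Arv11}. We use none of these results. Our tools are Arveson's extension
theorem, the Schwarz inequality, and the structure of C*-algebras of compact operators.

The one substantial step is Lemma \ref{lem:average}, which attaches a boundary ideal to
any UCP map fixing $S$. Its consequence, Proposition \ref{prop:rigid}, is a form of
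Arveson's boundary theorem \cite[Theorem 2.1.1]{Arv72} (see also \cite{Dav81}) for
reducible algebras, and we claim no novelty for that statement. The idea of averaging the
iterates of a UCP map goes back to Arveson's proof. The arguments closest to ours are those
of Farenick \cite{Far} for matrices and of Hasegawa and Ueda \cite{HU} in general, recently
continued in \cite{Ueda}. They average to an idempotent, which in \cite{HU} acts on the
second dual, and then pass to the Choi--Effros product \cite{CE} on its range. The
simplification here is that no limit map has to be constructed: it is enough to look at the
operators whose averages tend to zero in norm. In Section \ref{sec:compressions}, the use
of rank one projections and subspaces of codimension one to test compressions follows
\cite[Section 2]{DP}.

We end by showing that the same argument applies to noncompact tuples, and indeed to
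operator systems which need not be separable (Theorem \ref{thm:general}).

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Completely positive maps and boundary ideals}

We use three textbook facts \cite[Chapter 3 and Theorem 7.5]{Paulsen}. A unital linear map
on an operator system is UCP if and only if it is completely contractive. A UCP map from an
operator system in $\cB(H)$ into $\cB(L)$ extends to a UCP map on $\cB(H)$ (Arveson's
extension theorem). A UCP map on a unital C*-algebra satisfies
$\phi(x)^*\phi(x)\le\phi(x^*x)$ (the Schwarz inequality).

We also recall from \cite[Theorem 2.4.2]{Arv72} and \cite[Theorem 5.1]{DDSS} that
\begin{equation}\label{eq:range}
\cW(B)\subseteq\cW(A)\iff\text{some UCP map } S_A\to S_B \text{ sends } A \text{ to } B.
\end{equation}
Indeed, if $\cW(B)\subseteq\cW(A)$, then every finite-dimensional compression of $B$ is a
UCP image of $A$. These compressions compute the norms of all matrices over $S_B$, so
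$A\mapsto B$ defines a unital complete contraction. The converse follows by composing maps.

Call a closed subspace $G\subseteq H$ \emph{norming} for an operator system
$S\subseteq\cB(H)$ if $\|s_G\|=\|s\|$ for all $n$ and all $s\in M_n(S)$. By
\eqref{eq:range}, $\cW(A_G)=\cW(A)$ if and only if $G$ is norming for $S_A$. If $G$ is
norming for $S$, then $s_G\mapsto s$ extends to a UCP map $\psi\colon\cB(G)\to\cB(H)$.
Setting $\phi(x)=\psi(x_G)$, we obtain
\begin{equation}\label{eq:phiG}
\text{a UCP map } \phi\colon\cB(H)\to\cB(H)
\text{ which fixes } S \text{ pointwise and has } \phi(P_G)=I.
\end{equation}
The following lemma controls all UCP maps which fix $S$.

\begin{lemma}\label{lem:average}
Let $\phi\colon\cB(H)\to\cB(H)$ be a UCP map which fixes the operator system $S$
pointwise, and let $N$ be the norm closure of $\{\phi(x)-x : x\in\cB(H)\}$. Then $N$ is a
$C^*(S)$-bimodule, and $N\cap C^*(S)$ is a boundary ideal.
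\end{lemma}

\begin{proof}
The averages $E_k=\frac1k(\id+\phi+\cdots+\phi^{k-1})$ are UCP and fix $S$. As in the mean
ergodic theorem,
\begin{equation}\label{eq:null}
x\in N\iff\|E_k(x)\|\to0.
\end{equation}
The forward implication holds because the $E_k$ are contractions and
$E_k(\phi(y)-y)=\frac1k(\phi^k(y)-y)$. The reverse one holds because $E_k(x)-x$ lies in
the range of $\phi-\id$.

Put $D(x,y)=\phi(x^*y)-\phi(x)^*\phi(y)$. The Schwarz inequality gives
$0\le D(y,y)\le\|y\|^2I$. Hence, for each unit vector $h$, the sesquilinear form
$(x,y)\mapsto\langle E_k(D(x,y))h,h\rangle$ is positive semidefinite. Apply the
Cauchy--Schwarz inequality to it. Since the norm of an operator is at most twice its
numerical radius, we get
\[
\|E_k(D(x,y))\|\le 2\,\|E_k(D(x,x))\|^{1/2}\,\|y\|.
\]
If $s\in S$, then $D(s,s)=\phi(s^*s)-s^*s$ belongs to $N$. By \eqref{eq:null} and this
estimate, $D(s,y)\in N$ for every $y\in\cB(H)$, and therefore
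\[
s^*(\phi(y)-y)=\big(\phi(s^*y)-s^*y\big)-D(s,y)\in N.
\]
So $SN\subseteq N$. As $N$ is a closed subspace, $C^*(S)N\subseteq N$, and taking adjoints
gives $NC^*(S)\subseteq N$. In particular, $N\cap C^*(S)$ is an ideal of $C^*(S)$.
Finally, for $s\in M_n(S)$ and $z\in M_n(N)$,
\[
\|s\|=\lim_{k\to\infty}\|E_k(s+z)\|\le\|s+z\|,
\]
which is \eqref{eq:boundary}.
\end{proof}

\begin{remark}
When $\dim H<\infty$, the $E_k$ converge to an idempotent $E$ with kernel $N$, and the
bimodule property amounts to the Choi--Effros identity $E(sx)=E(sE(x))$ used in
\cite{Far}. In general the $E_k$ need not converge.
\end{remark}

For a closed subspace $F\subseteq H$, we identify $\cK(F)$ with $P_F\cK(H)P_F$.

\begin{proposition}\label{prop:rigid}
Let $S\subseteq\cB(H)$ be an operator system with trivial Shilov ideal, and suppose that
$\cK(F)\subseteq C^*(S)$. If a UCP map $\phi\colon\cB(H)\to\cB(H)$ fixes $S$ pointwise,
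then $\phi(x)_F=x_F$ for every $x\in\cB(H)$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:average}, $N\cap C^*(S)=\{0\}$. Let $v\in F$ be a unit vector, and let
$p\in C^*(S)$ be the projection onto $\bC v$. In the identity
\[
p\,(\phi(x)-x)\,p=\langle(\phi(x)-x)v,v\rangle\,p,
\]
the left side lies in the bimodule $N$ and the right side lies in $C^*(S)$. Thus
$\langle(\phi(x)-x)v,v\rangle=0$ for all $v\in F$, and $(\phi(x)-x)_F=0$.
\end{proof}

In the next section we apply this to the irreducible summands of a compact tuple.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Compressions and nonsingularity}\label{sec:compressions}

Up to unitary equivalence, a C*-algebra of compact operators has the form
\begin{equation}\label{eq:structure}
0\oplus\bigoplus_i\cK(H_i)\otimes I_{n_i}
\quad\text{acting on}\quad
Z\oplus\bigoplus_i H_i\otimes\bC^{n_i},
\end{equation}
where the null space $Z$ may be zero \cite[Section I.10]{DavBook}. We first dispose of $Z$
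and the multiplicities $n_i$.

\begin{lemma}\label{lem:blocks}
A minimal tuple $A\in\cK(H)^d$ has the following two properties.
\begin{enumerate}
\item[(a)] $A$ is multiplicity-free.
\item[(b)] If $\dim H=\infty$, then $0$ is not a summand of $A$.
\end{enumerate}
If $A\in\cK(H)^d$ has these properties, then $S=S_A$ admits a decomposition
\begin{equation}\label{eq:blocks}
H=\bigoplus_i H_i,\qquad
\text{where each } H_i\neq\{0\} \text{ reduces } S
\text{ and } \cK(H_i)\subseteq C^*(S).
\end{equation}
\end{lemma}

\begin{proof}
Deleting a repeated summand leaves a norming subspace, so minimality implies (a). Suppose
that $\dim H=\infty$ and that $v$ spans a zero summand, and put $G=v^\perp$. Each
$s\in M_n(S_A)$ has the form $\pi_0(s)\oplus s_G$, where $s_G$ is a compact perturbation of
$\pi_0(s)\otimes I_G$. Since $\dim G=\infty$, we have $\|s_G\|\ge\|\pi_0(s)\|$. So $G$ is
norming, and $A$ is not minimal.

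Now assume (a) and (b), and write the (not necessarily unital) C*-algebra generated by $A$
as in \eqref{eq:structure}. By (a), every $n_i$ is $1$ and $\dim Z\le1$. If $Z=\{0\}$, we
are done. Otherwise $\dim H<\infty$ by (b), so $P_Z=I-\sum_iP_{H_i}\in C^*(S_A)$, and we
include $Z$ among the $H_i$.
\end{proof}

\begin{theorem}\label{thm:main}
For $A\in\cK(H)^d$, the following conditions are equivalent.
\begin{enumerate}
\item $A$ is fully compressed.
\item $A$ is multiplicity-free, the Shilov ideal of $S_A$ in $C^*(S_A)$ is trivial, and
if $\dim H=\infty$, then $0$ is not a summand of $A$.
\item $A$ is minimal and nonsingular.
\end{enumerate}
\end{theorem}

\begin{proof}
Fully compressed tuples are minimal, so each of the three conditions implies (a) and (b) of
Lemma \ref{lem:blocks}. We may therefore assume (a) and (b), and then (2) says only that
the Shilov ideal is trivial. Fix a decomposition \eqref{eq:blocks}. A projection which
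commutes with $C^*(S_A)$ commutes with each $\cK(H_i)$, so it is $0$ or $I$ on each $H_i$.
Hence the irreducible subrepresentations of the identity are precisely the maps
$\pi_i(a)=a_{H_i}$.

\smallskip
$(2)\Rightarrow(1)$: Let $G$ be norming, and take $\phi$ as in \eqref{eq:phiG}.
Proposition \ref{prop:rigid} gives $(P_G)_{H_i}=\phi(P_G)_{H_i}=I_{H_i}$. So $G$ contains
every $H_i$, and $G=H$.

\smallskip
$(2)\Rightarrow(3)$: We have just seen that $A$ is minimal. Let
$\theta\colon C^*(S_A)\to\cB(H_i)$ be a UCP map which agrees with $\pi_i$ on $S_A$, and
extend it to a UCP map on $\cB(H)$. Then $\phi(x)=\theta(x)\oplus x_{H_i^\perp}$ is UCP and
fixes $S_A$, so $\theta(x)=x_{H_i}$ by Proposition \ref{prop:rigid}. Thus every $\pi_i$
belongs to $\partial_A$. The right side of \eqref{eq:nonsingular} therefore equals $\|s\|$,
and $A$ is nonsingular.

\smallskip
$(1)\Rightarrow(2)$ and $(3)\Rightarrow(2)$: Suppose that $J$ is a nonzero boundary ideal.
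We show that (1) and (3) both fail. Choose $i$ with $\pi_i(J)\neq\{0\}$. Then
$J\cap\cK(H_i)$ is a nonzero ideal of the simple algebra $\cK(H_i)$, so
$\cK(H_i)\subseteq J$.

Let $p$ be a rank one projection in $\cK(H_i)$, and put $G=\ker p$. For $s\in M_n(S_A)$, the
entries of $P_GsP_G-s$ lie in $J$, so \eqref{eq:boundary} gives $\|s\|\le\|s_G\|$. Hence $G$
is norming, and (1) fails.

For this $G$, the map $\phi$ in \eqref{eq:phiG} has $\phi(p)=0$. So the UCP map
$a\mapsto\phi(a)_{H_i}$ agrees with $\pi_i$ on $S_A$ but not at $p$, and
$\pi_i\notin\partial_A$. Assume now that $A$ is nonsingular, and let $s\in M_n(S_A)$. If
$\dim H_i<\infty$, then $s_{H_i}\in M_n(J)$, and \eqref{eq:boundary} gives
$\|s\|\le\|s_{H_i^\perp}\|$. If $\dim H_i=\infty$, then
$s_{H_i}-\pi_0(s)\otimes I_{H_i}\in M_n(J)$, and \eqref{eq:boundary} gives
\[
\|s\|\le\max\big\{\|\pi_0(s)\|,\ \|s_{H_i^\perp}\|\big\}=\|s_{H_i^\perp}\|.
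\]
The last equality follows from \eqref{eq:nonsingular}, because
$\partial_A\subseteq\{\pi_j:j\neq i\}$. In either case the proper reducing subspace
$H_i^\perp$ is norming. So $A$ is not minimal, and (3) fails.
\end{proof}

The clause about zero summands cannot be dropped from (2).

\begin{example}\label{ex:zero}
Let $B$ be an irreducible compact operator on $\ell^2$, such as the weighted shift
$Be_n=\frac1n e_{n+1}$, and let $A=0\oplus B$ on $\bC\oplus\ell^2$. The two summands are
inequivalent, so $A$ is multiplicity-free. Every nonzero ideal of
\[
C^*(S_A)=\{\lambda\oplus(\lambda I+k):\lambda\in\bC,\ k\in\cK(\ell^2)\}
\]
contains $0\oplus\cK(\ell^2)$, and hence contains the nonzero element $A$ of $S_A$. So the
Shilov ideal is trivial. Nevertheless, $A$ is not minimal, by Lemma \ref{lem:blocks}.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Uniqueness and noncompact tuples}

Proposition \ref{prop:rigid} also yields uniqueness, by Arveson's argument for irreducible
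operators as presented in \cite{Far} and \cite[Section 3.1]{HU}.

\begin{corollary}\label{cor:unique}
If $A\in\cK(H)^d$ and $B\in\cK(L)^d$ are fully compressed and $\cW(A)=\cW(B)$, then $A$ and
$B$ are unitarily equivalent.
\end{corollary}

\begin{proof}
Both Shilov ideals are trivial, and there are decompositions $H=\bigoplus_iH_i$ and
$L=\bigoplus_jL_j$ as in \eqref{eq:blocks}. Let $\cM_A=\prod_i\cB(H_i)$ and
$\cM_B=\prod_j\cB(L_j)$ be the algebras of bounded block diagonal operators. Extend the
maps provided by \eqref{eq:range}, and then discard the off-diagonal blocks of their
values. This gives UCP maps $\alpha\colon\cB(H)\to\cM_B$ and $\beta\colon\cB(L)\to\cM_A$
with $\alpha(A)=B$ and $\beta(B)=A$. By Proposition \ref{prop:rigid}, $\beta\alpha$ is the
identity on $\cM_A$ and $\alpha\beta$ is the identity on $\cM_B$. For $x\in\cM_A$, the
Schwarz inequality for $\beta$ and then for $\alpha$ gives
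\[
\alpha(x^*x)\le\alpha\beta\big(\alpha(x)^*\alpha(x)\big)=\alpha(x)^*\alpha(x)\le\alpha(x^*x).
\]
By polarization, $\alpha$ is a $*$-isomorphism of $\cM_A$ onto $\cM_B$. It matches the
minimal central projections, so it restricts to $*$-isomorphisms
$\cB(H_i)\to\cB(L_{\sigma(i)})$ for some bijection $\sigma$. Each of these is implemented
by a unitary $U_i$, and $\bigoplus_iU_i$ carries $A$ to $B$.
\end{proof}

Following \cite{DP}, call an operator system $S\subseteq\cB(H)$ \emph{fully compressed} if
no proper closed subspace is norming for it. For separable $S$, the uniqueness assertion
below and several closely related characterizations are due to Davidson and Passer
\cite{DP}. Separability plays no role in our argument.

\begin{theorem}\label{thm:general}
An operator system $S\subseteq\cB(H)$ is fully compressed if and only if it admits a
decomposition \eqref{eq:blocks} and its Shilov ideal is trivial. Every unital complete
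order isomorphism between fully compressed operator systems is implemented by a unitary.
\end{theorem}

\begin{proof}
The proofs of $(1)\Leftrightarrow(2)$ in Theorem \ref{thm:main} and of Corollary
\ref{cor:unique} use compactness only to obtain \eqref{eq:blocks}. It is therefore enough
to show that a fully compressed $S$ admits such a decomposition.

Let $\cI=C^*(S)\cap\cK(H)$, and let $F$ be the closed span of $\cI H$, which reduces $S$.
The $*$-homomorphism $a\mapsto(a_F,\,a+\cK(H))$ is injective on $C^*(S)$, since an element
$a$ of its kernel lies in $\cI$ and so has $aa^*=0$. Hence the norm of $s\in M_n(S)$ is the
larger of $\|s_F\|$ and the essential norm of $s$. Both are at most $\|s_G\|$ whenever
$G\supseteq F$ is a closed subspace of finite codimension. As $S$ is fully compressed, we
must have $F=H$.

Thus $\cI$ has the form \eqref{eq:structure} with $Z=\{0\}$, and an approximate unit
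$(e_\lambda)$ of $\cI$ converges strongly to $I$. Each $a\in C^*(S)$ is the strong limit of
the elements $ae_\lambda\in\cI$, so it lies in $\prod_i\cB(H_i)\otimes I_{n_i}$. If some
$n_i>1$, then deleting one copy of $H_i$ leaves a norming subspace. So every $n_i$ is $1$,
and \eqref{eq:blocks} holds.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
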